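\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\real}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nxt}{\operatorname{next}}

\begin{document}

\title{Polynomial Bounds on Policy Iteration for\\
Stochastic Linear-Quadratic Control and\\
Generalized Riccati Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that policy iteration for linear-quadratic control, that is, Newton's method for the algebraic Riccati equation, converges in a number of iterations polynomial in the size of the system and of the initial stabilizing policy. This holds also for systems with multiplicative noise and with Markov jumps. If $n$ is the state dimension, $X_0$ is the cost matrix of the initial policy and $X^*$ is the optimal cost matrix, then $16n\ln\det(X_0X^{*-1})+j$ iterations give relative error $2^{-2^j}$. No other quantity enters the bound. Earlier global bounds grow at least linearly with the time horizon of the optimal closed loop, which can be exponential in the input size.

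The proof shows that the progress made in one iteration controls the distance to the optimum as soon as that progress is below $1/(4n)$, in relative trace. This threshold is optimal up to a constant factor. The main tool is a matrix-weighted Carleson embedding inequality.

We also show how to find a stabilizing policy from scratch with a number of Lyapunov equations that is logarithmic in the condition numbers, and we derive the same iteration bound for Kleinman's algorithm in continuous time.
\end{abstract}

\section{Introduction}

Linear-quadratic (LQ) control is the basic model of optimal control on a continuous state space. A controller steers a vector $x\in\real^n$ through linear dynamics and pays a quadratic cost at each step. In the stochastic versions of the model the matrices of the dynamics are themselves random. They may be drawn independently at each step ({\em multiplicative noise}), or be governed by a finite Markov chain ({\em Markov jump linear systems}). In each case the optimal cost is a quadratic form $X^*$ in the initial state. It solves a rational matrix equation $X=F(X)$, the {\em (generalized) algebraic Riccati equation}.

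The classical method for this equation is {\em policy iteration}. Given a stabilizing linear feedback, one computes its cost by solving a linear (Lyapunov) equation, and then switches to the feedback that is greedy for that cost. This is exactly Newton's method for $X=F(X)$. It was introduced by Kleinman \cite{Kle68} and Hewer \cite{Hew71} for deterministic systems, and it extends to the stochastic models \cite{Won68,DH01,CFM05}. It is also the scheme that many reinforcement learning algorithms for control try to imitate.

The iterates are known to decrease to $X^*$, and the convergence is eventually quadratic. The classical theorems do not say how long it takes to get there. Fazel, Ge, Kakade and Mesbahi \cite{FGKM18} gave a global bound for deterministic systems: each iteration shrinks the optimality gap by the factor $1-\sigma_{\min}(\Sigma_0)/\|\Sigma^*\|$. Here $\Sigma_0$ is the covariance of the initial state, and $\Sigma^*$ is the sum over all time of the state covariances under the optimal policy. Bounds of the same kind hold for multiplicative noise \cite{GMS21} and for Markov jumps \cite{JHD23}. The resulting iteration counts are at least the time horizon of the optimal closed loop. Already for $n=1$ this horizon can be exponential in the bit size of the input.

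For finite Markov decision processes some dependence of this kind is unavoidable. There, policy iteration is polynomial for a fixed discount factor \cite{Ye11}, but it can take exponentially many iterations on undiscounted problems \cite{Fea10}. To our knowledge it has been open whether the same can happen in stochastic LQ control.

In this paper we show that it cannot. Let $X_0,X_1,\ldots$ be the costs of the successive policies, and let $\Delta=\ln\det X_0-\ln\det X^*$. We prove that
\[
X^*\preceq X_k\preceq\bigl(1+2^{-2^j}\bigr)X^*\qquad\text{whenever}\qquad k\ge 16n\Delta+j .
\]
The bound does not involve the horizon, the norms of the system matrices, the size of the noise or the number of controls. For Markov jump systems $n$ is the dimension of the continuous state, and $\Delta$ is summed over the modes. On rational input $\Delta$ is polynomially bounded, so the number of iterations is polynomial in the input size and in $\log\log(1/\epsilon)$, where $\epsilon$ is the desired error.

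Our analysis uses a {\em decrement} $\tau$, the trace of the progress made by one iteration relative to the current cost. A large decrement reduces $\ln\det X_k$, so it cannot occur often. The difficulty is to show that a small decrement means that $X_k$ is nearly optimal. A priori, the optimal policy could collect many tiny gains over a very long horizon. We show that once $\tau<1/(4n)$ the total of these gains is controlled by the gain of the greedy policy, whatever the horizon. We also construct systems in which $\tau\le 3/n$ while $X_k$ is arbitrarily far from $X^*$.

We furthermore remove the need for an initial stabilizing policy. Finally, since our bounds do not depend on the time scale, they pass to the limit and apply to continuous-time systems.

Throughout we count iterations in exact arithmetic, and we do not analyze rounding. We show that the factor $n$ is necessary in the analysis of a single iteration, but we do not know whether it is necessary in the total count.

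\medskip

\noindent{\bf Related work:}
Guo and Lancaster \cite{GL98} analyzed the critical case of the deterministic equation, in which Newton's method typically converges linearly with asymptotic ratio $1/2$. Explicit, system-dependent constants for the region of quadratic convergence were recently given in \cite{Inexact26}. Initial stabilizing policies have been obtained by gradually changing a discount factor or shifting the spectrum \cite{Lam20,PUS21,CWC26}. Those works also address the case of unknown dynamics, which we do not consider. Generalized Riccati equations can be solved by other means as well, notably by semidefinite programming \cite{AZ00}.

The division into a phase of steady progress and a quadratic phase, separated by a threshold on a decrement, follows the pattern of Nesterov and Nemirovski's analysis of self-concordant functions \cite{NN94}. The inequality that makes it work here (Lemma \ref{embedding}) is a form of the matrix-weighted Carleson embedding theorem of Culiuc and Treil \cite{CT19}, and we prove it by their method. We include the proof because we need the inequality in the language of control, and with a trace in place of an operator norm. For deterministic systems it is closely related to the bound on the $H^\infty$ norm by twice the sum of the Hankel singular values \cite{Glo84}.

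\section{Definitions and Background}

For symmetric matrices, $Y\preceq Z$ (respectively, $Y\prec Z$) means that $Z-Y$ is positive semidefinite (respectively, positive definite). We write $\langle x,y\rangle_Y=x^TYy$ and $|x|_Y^2=x^TYx$, and we omit the subscript when $Y=I$.

\begin{definition}
A {\bf stochastic linear-quadratic system} ({\bf SLQ system}) of dimension $n$ has a finite set of $N$ {\bf modes}. Each mode $s$ has a number $m_s$ of controls, a cost matrix $C_s\succ0$ of order $n+m_s$, and a finite set $I_s$ of {\bf branches}. Each branch $i\in I_s$ has a probability $p_i>0$, with $\sum_{i\in I_s}p_i=1$, a successor mode $\nxt(i)$, and real matrices $A_i$ and $B_i$ of sizes $n\times n$ and $n\times m_s$.
\end{definition}

In mode $s$ and state $x\in\real^n$, the controller chooses $u\in\real^{m_s}$ and pays $|(x,u)|_{C_s}^2$. Then a branch $i\in I_s$ is drawn with probability $p_i$, and the system moves to mode $\nxt(i)$ and state $A_ix+B_iu$. Note that the sequence of modes and branches does not depend on the controls.

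One mode with one branch is the classical linear-quadratic regulator. One mode with several branches gives multiplicative noise. Only the second moments of the random pair $(A,B)$ matter below, and any finite second moments are realized by finitely many branches. Several modes give Markov jump systems.

We work with tuples of matrices indexed by the modes. Products, inverses and inequalities are taken mode by mode, and the determinant of a tuple is the product of the determinants of its members. In an expression such as $|x|_Y^2$ we use the member of $Y$ that belongs to the mode of $x$.

\begin{definition}
A {\bf policy} is a tuple $K$ of $m_s\times n$ matrices; it chooses $u=K_sx$ in mode $s$. We define the tuple $C_K\succ 0$ and the linear, order-preserving map $\Phi_K$ on symmetric tuples by
\[
|x|^2_{C_K}=|(x,Kx)|_C^2,\qquad |x|^2_{\Phi_K(Y)}=\sum_{i\in I_s}p_i\,|(A_i+B_iK_s)x|_Y^2 .
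\]
The policy is {\bf stabilizing} if $\Phi_K$ has spectral radius less than $1$. In that case we put $G_K=(\mathrm{Id}-\Phi_K)^{-1}=\sum_{t\ge0}\Phi_K^t$, and we call $X_K=G_K(C_K)$ the {\bf value} of $K$.
\end{definition}

If $x_0,x_1,\ldots$ is the random trajectory of a stabilizing policy $K$, then $|x_0|^2_{G_K(Y)}=\sum_t\Ex|x_t|_Y^2$. In particular, $X_K$ gives the expected total cost. It is computed by solving the {\em Lyapunov equation} $X=C_K+\Phi_K(X)$, a linear system in $Nn(n+1)/2$ unknowns.

For a tuple $X\succeq0$, consider in each mode the positive definite form
\[
q_X(x,u)=|(x,u)|_C^2+\sum_{i\in I_s}p_i\,|A_ix+B_iu|_X^2 .
\]
Completing the square in $u$ gives
\begin{equation}\label{square}
q_X(x,u)=|x|^2_{F(X)}+|u-Kx|_H^2
\end{equation}
for unique tuples $F(X)\succ0$, $H\succ0$ and $K$. We call $K$ the {\bf greedy policy} for $X$. The map $F$ is the {\bf Bellman operator}; it is continuous and order-preserving. By (\ref{square}), every policy $L$ satisfies $C_L+\Phi_L(X)=F(X)+(L-K)^TH(L-K)$. If $L$ is stabilizing, this rearranges to the standard cost difference identity
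\begin{equation}\label{difference}
X_L-X=G_L\bigl((L-K)^TH(L-K)-D\bigr),\qquad\text{where } D=X-F(X).
\end{equation}

\begin{definition}
A {\bf supersolution} is a tuple $X\succ0$ with $F(X)\preceq X$. For a supersolution $X$, we let $X^+$ denote the value of its greedy policy. {\bf Policy iteration} from a stabilizing policy $K_0$ is the sequence $X_0=X_{K_0}$, $X_{k+1}=X_k^+$.
\end{definition}

The next proposition collects the classical facts that make this definition meaningful. A short proof is in the appendix.

\begin{proposition}[cf.\ \cite{Hew71,DH01,CFM05}]\label{classical}\mbox{}
\begin{itemize}
\item[(i)] If $W\succeq0$ and $\Phi_K(W)\prec W$, then $K$ is stabilizing.
\item[(ii)] The value of a stabilizing policy is a supersolution. If $X$ is a supersolution, then its greedy policy $K$ is stabilizing, and $X-X^+=G_K(X-F(X))\succeq0$.
\item[(iii)] If there is a stabilizing policy, then $F$ has a unique fixed point $X^*\succeq0$. It is the value of its greedy policy $K^*$, and $X^*\preceq X_L$ for every stabilizing $L$.
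\end{itemize}
\end{proposition}

Thus policy iteration satisfies $X_0\succeq X_1\succeq\cdots\succeq X^*\succ0$.

\section{Analyzing policy iteration using a Carleson embedding}

We measure the progress of an iteration in a way that does not depend on the choice of coordinates.

\begin{definition}
The {\bf decrement} of a supersolution $X$ is
\[
\tau(X)=\max_s\ \tr\bigl(X_s^{-1}(X_s-X_s^+)\bigr).
\]
\end{definition}

Our main technical claim is that a small decrement certifies near-optimality.

\begin{proposition}\label{central}
Let $X$ be a supersolution of an SLQ system of dimension $n$, and let $\theta=4n\,\tau(X)$. If $\theta<1$, then
\[
X-X^*\preceq\frac{1}{1-\theta}\,(X-X^+),\qquad\text{and hence}\qquad X^+-X^*\preceq\frac{\theta}{1-\theta}\,(X-X^+).
\]
\end{proposition}

The right-hand sides are known after one iteration, so this is also a stopping rule that needs no information about $X^*$.

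In Section 3.1 we bound the effect of deviating from the greedy policy. In Section 3.2 we deduce Proposition \ref{central}, and in Section 3.3 we count the iterations. Section 3.4 discusses how far the bounds are tight.

\subsection{Deviations from the greedy policy}

Fix a supersolution $X$. Let $K$ and $H$ be as in (\ref{square}), and put
\[
V_i=A_i+B_iK_s\quad(i\in I_s),\qquad D=X-F(X),\qquad \Pi=X-X^+,\qquad\tau=\tau(X).
\]
By Proposition \ref{classical} we have $\Pi=G_K(D)$, and therefore
\begin{equation}\label{potential}
0\preceq D\preceq\Pi,\qquad \Phi_K(\Pi)=\Pi-D .
\end{equation}

\begin{lemma}\label{embedding}
Let $i_0,i_1,\ldots$ be the random branches, starting from any mode. For each $t$ let $w_t$ be a control vector that depends only on $i_0,\ldots,i_{t-1}$. Define $z_0=0$ and $z_{t+1}=V_{i_t}z_t+B_{i_t}w_t$. If $\sum_t\Ex|w_t|_H^2$ is finite, then
\[
\sum_{t\ge0}\Ex|z_t|_D^2\ \le\ 4n\tau\sum_{t\ge0}\Ex|w_t|_H^2 .
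\]
\end{lemma}

Replacing the state $x$ by $X_s^{1/2}x$ in each mode $s$ changes neither $\tau$ nor the two sums. So in the rest of this subsection {\em we assume that $X=I$}. Then $\tr\Pi_s\le\tau$ for all $s$.

The proof has two steps. We first obtain, for each $\sigma>0$, a version of the inequality in which $D$ is distorted by the resolvent $Z_\sigma=(I+\sigma\Pi)^{-1}$. We then remove the distortion by extrapolating to $\sigma=0$. Put $U_\sigma=I-Z_\sigma\succeq0$.

\begin{lemma}\label{dissipation}
For every $\sigma>0$, every mode $s$, and all vectors $z$ and $w$,
\[
\sigma\,|Z_\sigma z|_D^2+\sum_{i\in I_s}p_i\,|V_iz+B_iw|^2_{U_\sigma}\ \le\ |z|^2_{U_\sigma}+|w|_H^2 .
\]
\end{lemma}

\begin{proof}
Write $z_i'=V_iz+B_iw$ and $c=(z,Kz+w)$. Since $F(I)=I-D$, identity (\ref{square}) with $u=Kz+w$ reads
\begin{equation}\label{energy}
\sum_ip_i|z_i'|^2+|c|_C^2+|z|_D^2=|z|^2+|w|_H^2 .
\end{equation}
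Both sides are quadratic forms in $(z,w)$. Polarizing between $(y,0)$ and $(z,w)$ gives, for every $y$,
\begin{equation}\label{polar}
\sum_ip_i\langle V_iy,z_i'\rangle+\langle(y,Ky),c\rangle_C+\langle y,z\rangle_D=\langle y,z\rangle .
\end{equation}
We also have the three elementary inequalities
\begin{eqnarray*}
|z_i'|^2_{Z_\sigma}&\ge&2\langle V_iy,z_i'\rangle-|V_iy|^2-\sigma|V_iy|_\Pi^2,\\
|c|_C^2&\ge&2\langle(y,Ky),c\rangle_C-|(y,Ky)|_C^2,\\
|z|_D^2&\ge&2\langle y,z\rangle_D-|y|_D^2 .
\end{eqnarray*}
The first is $|a|^2_{P^{-1}}\ge2\langle b,a\rangle-|b|_P^2$ with $P=I+\sigma\Pi_{\nxt(i)}$. Add them, with weight $p_i$ on the first. Using (\ref{polar}), then (\ref{energy}) at $(y,0)$, and then (\ref{potential}), we get
\begin{eqnarray*}
\sum_ip_i|z_i'|^2_{Z_\sigma}+|c|_C^2+|z|_D^2&\ge&2\langle y,z\rangle-|y|^2-\sigma|y|^2_{\Phi_K(\Pi)}\\
&=&2\langle y,z\rangle-|y|^2_{I+\sigma\Pi}+\sigma|y|_D^2 .
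\end{eqnarray*}
For $y=Z_\sigma z$ the last expression equals $|z|^2_{Z_\sigma}+\sigma|Z_\sigma z|_D^2$. Subtracting this inequality from (\ref{energy}) proves the lemma.
\end{proof}

For the second step we use the interpolation formula of M.~Riesz \cite{Rie14}. It states that every trigonometric polynomial $T$ of degree at most $n$ satisfies
\begin{equation}\label{riesz}
T'(0)=n\sum_{\ell=1}^{2n}(-1)^{\ell-1}\omega_\ell\,T(\varphi_\ell),\qquad
\varphi_\ell=\frac{(2\ell-1)\pi}{2n},\quad\omega_\ell=\frac{1}{4n^2\sin^2(\varphi_\ell/2)} .
\end{equation}
Taking $T(\varphi)=\sin n\varphi$ shows that $\sum_\ell\omega_\ell=1$. The formula applies coordinatewise to vector-valued $T$.

\begin{lemma}\label{extrapolation}
Suppose that $\tau>0$, and let $\sigma_\ell=(n/\tau)\tan^2(\varphi_\ell/2)$. In every mode, every vector $z$ satisfies
\[
|z|_D^2\ \le\ 4n\tau\sum_{\ell=1}^{2n}\omega_\ell\,\sigma_\ell\,|Z_{\sigma_\ell}z|_D^2 .
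\]
\end{lemma}

\begin{proof}
No $\varphi_\ell$ is a multiple of $\pi$, so each $\sigma_\ell$ is finite and positive. Fix a mode $s$ and let $\delta=\tau/n$. By Cramer's rule,
\[
D_s^{1/2}(I+\sigma\Pi_s)^{-1}z=\frac{p(\sigma)}{\det(I+\sigma\Pi_s)},
\]
where $p$ is a vector-valued polynomial of degree at most $n-1$ with $p(0)=D_s^{1/2}z$. For $\sigma\ge0$, the arithmetic-geometric mean inequality gives $\det(I+\sigma\Pi_s)\le(1+\sigma\delta)^n$.

Substitute $\sigma=\delta^{-1}\tan^2(\varphi/2)$, so that $1+\sigma\delta=\cos^{-2}(\varphi/2)$, and define
\[
T(\varphi)=\sin(\varphi/2)\,\cos^{2n-1}(\varphi/2)\;p\bigl(\delta^{-1}\tan^2(\varphi/2)\bigr).
\]
This is a homogeneous polynomial of degree $2n$ in $\sin(\varphi/2)$ and $\cos(\varphi/2)$. It is therefore a trigonometric polynomial of degree at most $n$ in $\varphi$. Moreover $T'(0)=p(0)/2$, and
\[
|T(\varphi)|^2=\sigma\delta\,\frac{|p(\sigma)|^2}{(1+\sigma\delta)^{2n}}\le\sigma\delta\,|Z_\sigma z|_D^2 .
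\]
By (\ref{riesz}) and the convexity of the squared norm,
\[
|z|_D^2=4|T'(0)|^2\le4n^2\sum_\ell\omega_\ell|T(\varphi_\ell)|^2\le4n^2\delta\sum_\ell\omega_\ell\,\sigma_\ell\,|Z_{\sigma_\ell}z|_D^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{embedding}]
If $\tau=0$, then $\Pi=0$ and $D=0$, and there is nothing to prove. Otherwise apply Lemma \ref{dissipation} to $(z_t,w_t)$, take expectations and sum over $t$. The terms with $U_\sigma$ telescope. Since $z_0=0$ and $U_\sigma\succeq0$, we obtain for every $\sigma>0$
\[
\sigma\sum_t\Ex|Z_\sigma z_t|_D^2\le\sum_t\Ex|w_t|_H^2 .
\]
Average these inequalities at $\sigma=\sigma_\ell$ with the weights $\omega_\ell$. The $\sigma_\ell$ are the same in all modes, so Lemma \ref{extrapolation} applies to every $z_t$ and gives the result.
\end{proof}

\subsection{The decrement bounds the error}

\begin{proof}[Proof of Proposition \ref{central}]
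Fix an initial mode and an initial state $x$. Let $y_t$ be the trajectory of the optimal policy $K^*$ and let $x_t$ be the trajectory of the greedy policy $K$, both started at $x$ and driven by the same branches. Put
\[
w_t=(K^*-K)y_t,\qquad z_t=y_t-x_t,\qquad e^2=\sum_t\Ex|w_t|_H^2,\qquad a^2=\sum_t\Ex|x_t|_D^2=|x|_\Pi^2 .
\]
These sums are finite because both policies are stabilizing. Identity (\ref{difference}) with $L=K^*$ gives
\begin{equation}\label{gain}
x^T(X-X^*)x=\sum_t\Ex|y_t|_D^2-e^2 .
\end{equation}
We have $z_0=0$ and $z_{t+1}=V_{i_t}z_t+B_{i_t}w_t$, so Lemma \ref{embedding} gives $\sum_t\Ex|z_t|_D^2\le\theta e^2$. Since $y_t=x_t+z_t$, the triangle inequality and the Cauchy--Schwarz inequality yield
\[
\sum_t\Ex|y_t|_D^2\le\bigl(a+\sqrt\theta\,e\bigr)^2\le\frac{a^2}{1-\theta}+e^2 .
\]
By (\ref{gain}), $x^T(X-X^*)x\le|x|_\Pi^2/(1-\theta)$. This is the first claim, and the second follows by subtracting $\Pi$.
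\end{proof}

\subsection{A polynomial bound on the number of iterations}

\begin{theorem}\label{main}
Run policy iteration on an SLQ system of dimension $n$ from any stabilizing policy, and let $\Delta=\ln\det X_0-\ln\det X^*$. For all integers $j\ge0$ and $k\ge16n\Delta+j$,
\[
X^*\preceq X_k\preceq\bigl(1+2^{-2^j}\bigr)X^* .
\]
In particular, if there are $N$ modes and $X_0\preceq\Lambda X^*$, then this holds for $k\ge16n^2N\ln\Lambda+j$.
\end{theorem}

\begin{proof}
Write $\Pi_k=X_k-X_{k+1}$, $\tau_k=\tau(X_k)$ and $\theta_k=4n\tau_k$. In each mode the eigenvalues of $X_k^{-1}\Pi_k$ lie in $[0,1)$, so
\[
\det X_{k+1}/\det X_k=\det(I-X_k^{-1}\Pi_k)\le e^{-\tau_k}.
\]
As $X_k\succeq X^*$ for all $k$, it follows that $\sum_k\tau_k\le\Delta$. Hence there is an index $k_0\le16n\Delta$ with $\tau_{k_0}\le1/(16n)$, that is, with $\theta_{k_0}\le1/4$.

Suppose that $\theta_k\le1/4$. Then $\Pi_k\preceq\tau_kX_k$ and $\tau_k\le1/16$, so $X_{k+1}\succeq\frac{15}{16}X_k$. By Proposition \ref{central},
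\[
\Pi_{k+1}\preceq X_{k+1}-X^*\preceq\tfrac43\,\theta_k\Pi_k .
\]
Therefore $\tau_{k+1}\le\frac{16}{15}\cdot\frac43\,\theta_k\tau_k\le2\theta_k\tau_k$, which gives $2\theta_{k+1}\le(2\theta_k)^2$. By induction, $2\theta_{k_0+j}\le2^{-2^j}$ for all $j\ge0$.

Finally, when $\theta_k\le1/4$, Proposition \ref{central} gives $X_k-X^*\preceq\frac43\tau_kX_k\preceq\frac13\theta_kX_k$, and so $X_k\preceq(1+\theta_k)X^*$. We apply this with $k=k_0+j$. The later iterates are smaller.
\end{proof}

Recall that PosSLP is the problem of deciding whether an integer given by an arithmetic circuit is positive. A decision problem on rational input that is solvable with polynomially many exact arithmetic operations and comparisons lies in $\mathrm P^{\mathrm{PosSLP}}$ \cite{ABKM09}.

\begin{corollary}\label{polynomial}
Suppose we are given an SLQ system and a stabilizing policy, with rational entries and total encoding size $S$. Then policy iteration reaches relative error $\epsilon\le1/2$ after $S^{O(1)}+\log_2\log_2(1/\epsilon)$ iterations. Given in addition a mode $s$ and rational $x$ and $r$, deciding whether $x^TX_s^*x\ge r$ is in $\mathrm P^{\mathrm{PosSLP}}$.
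\end{corollary}

\begin{proof}
The tuple $X_0$ solves a nonsingular rational linear system of size $S^{O(1)}$, so its entries are at most $2^{S^{O(1)}}$ in absolute value. Also $X^*\succeq C_{K^*}\succeq\lambda I$, where $\lambda\ge2^{-S^{O(1)}}$ is the least eigenvalue of the matrices $C_s$. Thus $\Delta\le S^{O(1)}$, and Theorem \ref{main} gives the first claim.

For the second, include $x$ and $r$ in the size $S$, and let $v=x^TX_s^*x-r$. Consider the equations $X=YY^T$ and $X=C_K+\Phi_K(X)$, together with the stationarity equations saying that $K$ is greedy for $X$. They have degree at most three, and they force $X=X^*$. So $\{v\}$ is defined by an existential formula of size $S^{O(1)}$. Quantifier elimination turns such a formula into a quantifier-free one whose integer coefficients have at most $2^{S^{O(1)}}$ bits \cite{BPR96}, and $v$ is a root of one of its nonzero polynomials. Hence there is a fixed polynomial $P$ such that either $v=0$ or $|v|\ge\eta=2^{-2^{P(S)}}$. Polynomially many iterations approximate $v$ within $\eta/3$, and each takes polynomially many arithmetic operations. We compute $\eta$ by repeated squaring and compare the approximation with $-\eta/2$.
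\end{proof}

\subsection{Tightness of the bounds}

The linear dependence on $\Delta$ in Theorem \ref{main} cannot be improved. Take $n=1$, dynamics $x+u$, and cost $qx^2+u^2$ with $q=4^{-b}$. Then $2^{-b}\le X^*\le2^{1-b}$. The policy $u=-x$ has value $X_0=1+q$, so $\Delta\le(b+1)\ln2$. The iteration is
\[
X_{k+1}=\frac{q(1+X_k)^2+X_k^2}{X_k(X_k+2)}\ \ge\ \frac{X_k}{4},
\]
so at least $b/2-1$ iterations are needed to reach $X_k\le2X^*$. In this example the horizon of the optimal closed loop, and with it the bound of \cite{FGKM18}, is of order $2^b$.

The threshold $1/(4n)$ in Proposition \ref{central} is optimal up to a factor of $12$, even for deterministic systems with a single control.

\begin{theorem}\label{sharp}
For every $n\ge1$ and $\Lambda>1$ there is an SLQ system of dimension $n$, with one mode, one branch and one control, that has a stabilizing policy whose value $X_0$ satisfies $\tau(X_0)\le3/n$ and $X_0\not\preceq\Lambda X^*$.
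\end{theorem}

Thus in high dimension an iteration can make almost no progress, in any direction, while the current policy is arbitrarily bad. The construction is given in the appendix.

\section{Computing a stabilizing policy from scratch}

Theorem \ref{main} does not depend on the number of controls. This lets us add artificial controls that make stabilization trivial, and charge a high price for using them.

Let $Q=F(0)\succ0$, and let $K^\circ$ be the greedy policy for $0$. Thus $C_{K^\circ}=Q$, and $C_K\succeq Q$ for every policy $K$. Put $\alpha=\max_s\tr\bigl(Q_s^{-1}\Phi_{K^\circ}(Q)_s\bigr)$, so that $\Phi_{K^\circ}(Q)\preceq\alpha Q$. If the system has a stabilizing policy, let $\kappa\ge1$ be the least number with $X^*\preceq\kappa Q$.

\begin{theorem}\label{scratch}
There is an algorithm that, given an SLQ system that has a stabilizing policy and given $0<\epsilon\le1/2$, finds a stabilizing policy $K$ with $X_K\preceq(1+\epsilon)X^*$ by solving
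\[
O\bigl(n^2N\log(\kappa+\alpha+1)+\log\log(1/\epsilon)\bigr)
\]
Lyapunov equations. It does not need to know $\kappa$.
\end{theorem}

For $\mu\ge2$ we define an {\em augmented system}. In mode $s$ it has, besides $u$, a control $v_i\in\real^n$ for each branch $i\in I_s$. On branch $i$ the next state is $A_ix+B_iu+v_i$, and the cost of the step is increased by $2\mu^2\sum_ip_i|v_i|^2_{Q_{\nxt(i)}}$. This is again an SLQ system of dimension $n$ with $N$ modes. Minimizing over the $v_i$ shows that its Bellman operator sends $Y\succ0$ to $F(W)$, where
\begin{equation}\label{parallel}
W=\bigl(Y^{-1}+(2\mu^2Q)^{-1}\bigr)^{-1}.
\end{equation}

\begin{lemma}\label{accept}
Let $Y$ be a supersolution of the augmented system with $Y\preceq\mu Q$, and define $W$ by (\ref{parallel}). Then the greedy policy $K$ for $W$ in the original system is stabilizing, and $X_K\preceq2\mu Q$.
\end{lemma}

\begin{proof}
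Since $Q^{-1}\preceq\mu Y^{-1}$, we have $W\preceq Y\preceq(1+\frac1{2\mu})W$. As $W\preceq\mu Q$, it follows that $Y\preceq W+\frac12Q$. Therefore
\[
C_K+\Phi_K(W)=F(W)\preceq Y\preceq W+\tfrac12Q\preceq W+\tfrac12C_K .
\]
So $\frac12C_K\preceq W-\Phi_K(W)$, and $K$ is stabilizing by Proposition \ref{classical}(i). Applying $G_K$ gives $X_K\preceq2W\preceq2\mu Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scratch}]
Start with $\mu=2+\alpha$, and proceed as follows.
\begin{enumerate}
\item In the augmented system take the policy $u=K^\circ x$, $v_i=-(A_i+B_iK^\circ)x$. Perform $\lceil80n^2N\ln\mu\rceil$ iterations from it, and let $Y$ be the last value.
\item If $Y\not\preceq\mu Q$, replace $\mu$ by $\mu^2$ and return to step 1.
\item Otherwise run policy iteration in the original system, from the policy given by Lemma \ref{accept}.
\end{enumerate}
The policy in step 1 sends every state to $0$, so it is stabilizing. Its value is
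\[
Q+2\mu^2\Phi_{K^\circ}(Q)\preceq(1+2\mu^2\alpha)Q\preceq\mu^5Q .
\]
The optimal value $Y^*$ of the augmented system satisfies $Q\preceq Y^*\preceq X^*$, because every step costs at least $|x|_Q^2$ and because $K^*$ is still available. Theorem \ref{main}, with $\Lambda=\mu^5$ and $j=0$, gives $Y\preceq\frac32Y^*\preceq\frac32\kappa Q$.

So step 3 is reached as soon as $\mu\ge\frac32\kappa$, and the final $\mu$ is at most $\max\{2+\alpha,\frac94\kappa^2\}$. Since $\ln\mu$ doubles in each round, all rounds together take $O(n^2N\ln\mu)$ iterations. Step 3 starts from a value at most $2\mu Q\preceq2\mu X^*$, and Theorem \ref{main} applies once more.
\end{proof}

\section{Policy iteration in continuous time}

Consider the controlled diffusion
\[
dx=(A_0x+B_0u)\,dt+\sum_{i=1}^r(A_ix+B_iu)\,dW_i ,
\]
with independent Brownian motions $W_i$ and running cost $|(x,u)|_C^2$, where $C\succ0$. For a policy $K$ put $V_i=A_i+B_iK$ and
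\[
\mathcal L_K(X)=V_0^TX+XV_0+\sum_{i=1}^rV_i^TXV_i .
\]
The policy is stabilizing if all eigenvalues of $\mathcal L_K$ have negative real part. Its value is then $X_K=-\mathcal L_K^{-1}(C_K)$. The greedy policy for $X\succeq0$ minimizes the form $C_K+\mathcal L_K(X)$. It is known that, from a stabilizing start, all policies $K_k$ produced by policy iteration are stabilizing, and their values $X_k$ decrease to the value $X^*\succ0$ of an optimal stabilizing policy $K^*$ \cite{Kle68,Won68,DH01}. For $r=0$ this is Kleinman's algorithm.

\begin{corollary}
The bound of Theorem \ref{main} holds for policy iteration in continuous time.
\end{corollary}

\begin{proof}
The proof of Theorem \ref{main} used only the monotonicity of the iterates and Proposition \ref{central}. So it suffices to prove that proposition for $X=X_k$ and $X^+=X_{k+1}$.

For $h>0$, consider the SLQ system with one mode, cost matrix $hC$, and next state
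\[
x+h(A_0x+B_0u)+\sqrt h\,\sum_{i=1}^r\xi_i(A_ix+B_iu),
\]
where the $\xi_i$ are independent random signs. For this system
\[
\Phi_K(X)=X+h\bigl(\mathcal L_K(X)+hV_0^TXV_0\bigr).
\]
Hence a policy that is stabilizing in continuous time remains stabilizing for all small $h$, and so do all policies close to it. Its value $X_K^h$ is jointly continuous in $(K,h)$ up to $h=0$, where it equals $X_K$. The greedy policy for $X$ minimizes $C_K+\mathcal L_K(X)+hV_0^TXV_0$, so it too is continuous in $(X,h)$ up to $h=0$.

Let $Y^h=X^h_{K_k}$. As $h\to0$ we get $Y^h\to X_k$ and $(Y^h)^+\to X_{k+1}$, and so $\theta^h=4n\,\tau(Y^h)$ tends to $\theta=4n\tr(X_k^{-1}(X_k-X_{k+1}))$. If $\theta<1$, then for small $h$ Propositions \ref{central} and \ref{classical}(iii) give
\[
Y^h-X^h_{K^*}\preceq\frac{1}{1-\theta^h}\bigl(Y^h-(Y^h)^+\bigr).
\]
Letting $h\to0$ completes the proof.
\end{proof}

\appendix

\section{Omitted Material from Section 2}

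\subsection{Proof of Proposition \ref{classical}}

(i) We have $W\succ0$ and $\Phi_K(W)\preceq\rho W$ for some $\rho<1$. Every symmetric tuple lies between $-cW$ and $cW$ for some $c$, and $\Phi_K$ preserves order. Hence $\Phi_K^t\to0$.

\medskip
\noindent(ii) If $L$ is stabilizing, then $X_L\succeq C_L\succ0$ and $F(X_L)\preceq C_L+\Phi_L(X_L)=X_L$. If $X$ is a supersolution with greedy policy $K$, then $\Phi_K(X)=F(X)-C_K\prec X$, so $K$ is stabilizing by (i). The formula for $X-X^+$ is (\ref{difference}) with $L=K$.

\medskip
\noindent(iii) By (ii), policy iteration gives a decreasing sequence of positive definite tuples, which has a limit $X^*\succeq0$. If $K$ is greedy for $X_k$, then
\[
X_{k+1}=C_K+\Phi_K(X_{k+1})\preceq C_K+\Phi_K(X_k)=F(X_k)\preceq X_k .
\]
By continuity, $F(X^*)=X^*$. Any fixed point $X\succeq0$ is positive definite, so by (ii) it is the value of its greedy policy. By (\ref{difference}) with $D=0$, it lies below the value of every stabilizing policy. Hence the fixed point is unique.\qed

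\section{Omitted Material from Section 3}

\subsection{Proof of Theorem \ref{sharp}}

We use a cascade of $n$ lossless filters (Blaschke--Potapov factors) with widely separated time scales. Each filter turns a slowly varying planar signal by a small angle. The turns add up, while each filter on its own contributes very little to the decrement. Below, the constants in $O(\cdot)$ depend only on $n$.

\medskip
\noindent{\bf The system.}
Let $\beta>0$ be small and let $\gamma\in[0,\pi/(2n)]$. For $j=1,\ldots,n$ put
\[
b_j=\beta^j,\qquad a_j=\sqrt{1-b_j^2},\qquad v_j=\bigl(\cos\gamma,\,(-1)^{j+1}\sin\gamma\bigr)\in\real^2 .
\]
Given $x\in\real^n$ and $g_0\in\real^2$, define successively for $j=1,\ldots,n$
\[
r_j=\langle v_j,g_{j-1}\rangle,\qquad x_j'=a_jx_j+b_jr_j,\qquad g_j=g_{j-1}+\bigl((a_j-1)r_j-b_jx_j\bigr)v_j .
\]
Stage $j$ rotates the pair $(x_j,r_j)$ and leaves the component of $g_{j-1}$ orthogonal to $v_j$ unchanged. Therefore $|x'|^2+|g_n|^2=|x|^2+|g_0|^2$.

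When $x=0$ we have $g_n=Jg_0$, for a matrix $J=I+O(\beta)$. Let $f$ be the unit vector in the direction of $J^{-1}(1,0)$. It depends continuously on $\gamma$, and $f=(1,0)+O(\beta)$. Take $g_0=uf$, where $u\in\real$ is the control, and write $g_n=(c,d)$. Then $x'$ and $c$ are linear in $(x,u)$, while $d=d(x)$ is linear in $x$ and does not depend on $u$. We have
\begin{equation}\label{lossless}
|x'|^2+c^2=|x|^2+u^2-d(x)^2 .
\end{equation}

For $\eta\in(0,1)$, consider the SLQ system with next state $\sqrt{1-\eta}\;x'$ and with the positive definite cost $(1-\eta)c^2+\eta(|x|^2+u^2)$. By (\ref{lossless}),
\[
q_I(x,u)=|x|^2+u^2-(1-\eta)\,d(x)^2 .
\]
The policy $K_0$ that chooses $u=\sqrt{1-\eta}\;d(x)$ satisfies $C_{K_0}+\Phi_{K_0}(I)=I$. So it is stabilizing and has value $X_0=I$. The greedy policy for $I$ is $u=0$, and $D=I-F(I)$ is the form $(1-\eta)d(x)^2$.

\medskip
\noindent{\bf The decrement is small.}
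Run the recursion $x(t+1)=x(t)'$ with $u=0$, starting from the $j$th unit vector, and let $E_j=\sum_td(x(t))^2$. Then $\tau(X_0)=\tr G_0(D)\le\sum_jE_j$, since the factors $1-\eta$ only decrease the sum.

In this run $g_{j-1}(t)=0$ and $g_j(t)=-b_ja_j^tv_j$. As a sequence in $t$, the signal $g_j$ has $\ell^1$ norm $(1+a_j)/b_j\le2/b_j$, and its second coordinate has $\ell^2$ norm $\sin\gamma$. For $k>j$, the sequence $x_k$ is the convolution of $r_k$ with the kernel $(b_ka_k^{t-1})_{t\ge1}$. This kernel has $\ell^1$ norm $(1+a_k)/b_k$ and $\ell^2$ norm $1$. Using $1-a_k\le b_k$, we get
\[
\|g_k-g_{k-1}\|_1\le2\|g_{k-1}\|_1,\qquad\|g_k-g_{k-1}\|_2\le2b_k\|g_{k-1}\|_1 .
\]
Thus $\|g_n-g_j\|_2\le\sum_{k>j}4\cdot3^{k-j-1}\,b_k/b_j=O(\beta)$, and $E_j\le(\sin\gamma+O(\beta))^2$. For small $\beta$, uniformly in $\gamma$ and $\eta$, we conclude that
\[
\tau(X_0)\le\frac{\pi^2}{4n}+O(\beta)\le\frac3n .
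\]

\medskip
\noindent{\bf The optimal cost is small in one direction.}
Take $u=1$ and $\zeta\in(a_n,1]$. The equation $x'=\zeta x$ has a unique solution $\bar x$, given successively by $\bar x_j=b_jr_j/(\zeta-a_j)$. Let $c(\zeta,\gamma)$ be the corresponding value of $c$; it is a continuous function.

At $\zeta=1$ we have $b_j\bar x_j=(1+a_j)r_j$, so $g_j=(I-2v_jv_j^T)g_{j-1}$. The matrix $2v_jv_j^T-I$ sends the unit vector at angle $\psi$ to the unit vector at angle $2(-1)^{j+1}\gamma-\psi$. Starting from angle $0$, these $n$ maps lead to the angle $\pm2n\gamma$. Therefore
\[
c(1,\gamma)=(-1)^n\cos(2n\gamma)+O(\beta).
\]
Fix $\beta$ so small that the bound on the decrement holds and that $c(1,0)$ and $c(1,\pi/(2n))$ have opposite signs. Next fix $\zeta\in(a_n,1)$ so close to $1$ that $c(\zeta,0)$ and $c(\zeta,\pi/(2n))$ still have opposite signs. Then fix $\gamma$ with $c(\zeta,\gamma)=0$. The corresponding $\bar x$ is nonzero, since otherwise (\ref{lossless}) would give $c^2=1$. None of these choices depends on $\eta$.

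Let $\rho=\zeta\sqrt{1-\eta}$. From the state $\bar x$, the controls $u_t=\rho^t$ produce the states $\rho^t\bar x$ and keep $c=0$. Summing the inequality $|x|^2_{X^*}\le q_{X^*}(x,u)$ along this trajectory, which tends to $0$, gives
\[
|\bar x|^2_{X^*}\le\frac{\eta\,(|\bar x|^2+1)}{1-\zeta^2}.
\]
For small $\eta$ this is less than $|\bar x|^2/\Lambda$. Hence $X_0=I\not\preceq\Lambda X^*$.\qed

\end{document}
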